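\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\bff}[1]{\mathbf{#1}}
\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\val}{\mathsf{v}}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Realizing class groups with two clusters]{Two clusters suffice to realize every finitely generated abelian group as a class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

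\begin{document}

\begin{abstract}
We give a short proof of Pompili's theorem that every finitely generated abelian group is the class group of an acyclic and coprime generalized cluster algebra, with as many prime divisors in each class as there are elements in the ground ring. Our algebra is the intersection of two Laurent polynomial rings, and its prime divisors in a given class come from explicit Eisenstein binomials. No theorem of cluster theory is used. The proof works over the integers and over any field of characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

The \defit{class group} of a \defit{Krull domain} vanishes exactly when the domain is factorial. In general this group, together with the number of prime divisors in each class, governs how elements factor. It is therefore natural to ask which groups occur within a given family of Krull domains. For Dedekind domains all abelian groups do, by a theorem of Claborn \cite{Cla66}. For cluster algebras only finitely generated free abelian groups do, as Garcia Elsener, Lampe, and Smertnig showed \cite[Theorem A]{GELS19}.

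In the \defit{generalized cluster algebras} of Chekhov and Shapiro \cite{CS14}, an exchange polynomial may have repeated factors. Pompili discovered that such factors create torsion, and proved the following realization theorem \cite[Theorem 4.14]{Pom24}. Over an algebraically closed field $R$ of characteristic $0$, each finitely generated abelian group is the class group of an acyclic and coprime generalized cluster algebra that is a Krull domain with exactly $|R|$ prime divisors in every class. Her proof, the only one we know of, rests on four general results: the Laurent phenomenon \cite{CS14}; the equality of lower and upper bounds for acyclic coprime seeds \cite[Theorem 3.10]{BCDX20}; a description of the height-1 primes of a generalized upper cluster algebra \cite[Corollary 4.10]{Pom24}, adapted from \cite{Pom23}; and the theorems on class groups and the distribution of prime divisors in \cite[Theorems 3.1 and 3.2]{GELS19}.

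The goal of this note is to prove the whole statement (Theorem \ref{thm:main}) without these results. We keep Pompili's idea of obtaining $\ZZ/d\ZZ$ from the exchange polynomial $(1+t)^d$, but we take $t$ to be a frozen variable. Mutations in different directions then do not interact, and a seed of rank $n$ yields just $2n$ cluster variables. Comparing coefficients shows that the algebra is the intersection of the Laurent polynomial rings of two clusters. This gives the Krull property and the class group, and a single family of binomials gives the prime divisors in all classes. We quote only Eisenstein's criterion and one textbook property of Krull domains (Theorem \ref{thm:krull}). Moreover, the ground ring need not be an algebraically closed field.

The individual steps have precedents. The comparison of coefficients is the one Muller uses for isolated cluster algebras \cite[Proposition 3]{Mul14}, following \cite[Lemma 6.2]{BFZ05}; see also \cite[Proposition A.8]{BCDX20}. Coprimality lets us use two of his $2^n$ clusters. Intersections of two Laurent polynomial rings appear for factorial cluster algebras in \cite[Section 4]{GLS13}, and class groups of finite intersections are determined in general by Pompili and Smertnig \cite{PS26}. Like those in \cite{GELS19,PS26}, our class group computation is an instance of Nagata's localization argument. Producing prime divisors from irreducible polynomials is also a known method; compare \cite[\S14]{Fos73}, \cite[Theorem 3.2]{GELS19}, and \cite{FW21}. Our contribution is a choice of seed for which each step can be carried out directly in a few lines.

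Section \ref{sec:gca} contains the definitions and the seed, and Section \ref{sec:class} contains the proof. The examples of \cite{Pom24} have no frozen variables, although the theorem does not ask for this. Section \ref{sec:unfreeze}, which is not needed for Theorem \ref{thm:main}, recovers that feature too.

\subsection*{Notations}
We write $\NN=\{1,2,\ldots\}$, $\NN_0=\NN\cup\{0\}$, $[1,n]=\{1,\ldots,n\}$, and $[b]_+=\max(b,0)$. A domain $A$ has unit group $A^\times$ and quotient field $\bff{q}(A)$. For a tuple $\bff{y}=(y_1,\ldots,y_n)$ and $a\in\ZZ^n$ we put $\bff{y}^a=y_1^{a_1}\cdots y_n^{a_n}$. The ground ring $R$ is always $\ZZ$ or a field of characteristic $0$.

\section{Generalized cluster algebras}\label{sec:gca}

Our conventions are those of \cite[Section 2]{Pom24}.

\begin{definition}[Generalized seed]
A \defit{generalized seed} $(\bff{x},\rho,B)$ of rank $n$ consists of
\begin{itemize}
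\item algebraically independent elements $x_1,\ldots,x_{n+m}$ over $R$, the first $n$ being the \defit{cluster variables} and the others the \defit{frozen variables};
\item an $(n+m)\times n$ integer matrix $B=(b_{ki})$ whose top $n\times n$ block is skew-symmetrizable, with a chosen divisor $d_i\in\NN$ of its $i$-th column for each $i$;
\item \defit{strings} $\rho_i=(\rho_{i,0},\ldots,\rho_{i,d_i})$, for $i\in[1,n]$, of monomials in the frozen variables with coefficients in $R$, where $\rho_{i,0}=\rho_{i,d_i}=1$.
\end{itemize}
Its \defit{exchange polynomials} are
\[
f_i=\sum_{j=0}^{d_i}\rho_{i,j}\prod_{k=1}^{n+m}x_k^{\,j[b_{ki}/d_i]_++(d_i-j)[-b_{ki}/d_i]_+},\qquad i\in[1,n].
\]
The seed is \defit{coprime} if they are pairwise coprime in $R[x_1,\ldots,x_{n+m}]$. It is \defit{acyclic} if the graph on $[1,n]$ with an arrow $i\to j$ whenever $b_{ij}>0$ has no directed cycle.
\end{definition}

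\begin{definition}[Mutation]
\defit{Mutation} in direction $i\in[1,n]$ replaces $x_i$ by $x_i'=f_i/x_i$, reverses the string $\rho_i$, negates the $i$-th row and column of $B$, and adds
\begin{equation}\label{eq:mut}
[b_{il}]_+b_{ki}+b_{il}[-b_{ki}]_+
\end{equation}
to each entry $b_{kl}$ with $k,l\ne i$. The \defit{generalized cluster algebra} of a seed is generated over $R[x_{n+1}^{\pm1},\ldots,x_{n+m}^{\pm1}]$ by the cluster variables of all seeds reached from it by sequences of mutations. It is called acyclic and coprime if the seed can be chosen so.
\end{definition}

We call $F\in R[T]$ \defit{reciprocal} if it has degree $d\ge1$, constant term $1$, and $T^dF(1/T)=F(T)$.

\begin{lemma}\label{lem:seed}
Let $F_1,\ldots,F_n\in R[T]$ be reciprocal, and let $x_1,\ldots,x_n,t_1,\ldots,t_n$ be indeterminates. Then
\[
A=R[t_1^{\pm1},\ldots,t_n^{\pm1}]\bigl[\,x_i,\ F_i(t_i)/x_i\mid i\in[1,n]\,\bigr]
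\]
is an acyclic and coprime generalized cluster algebra.
\end{lemma}

\begin{proof}
Take the $x_i$ as cluster variables and the $t_i$ as frozen variables. Let $d_i=\deg F_i$, let $\rho_i$ be the list of coefficients of $F_i$, and put
\[
B=\begin{pmatrix}0\\ \Delta\end{pmatrix},\qquad \Delta=\operatorname{diag}(d_1,\ldots,d_n).
\]
The graph has no arrows. The exchange polynomials $f_i=F_i(t_i)$ involve different variables and have constant term $1$, so they are pairwise coprime. Since the top block of $B$ is zero, \eqref{eq:mut} vanishes, and mutation in direction $i$ changes $B$ only by negating its $i$-th column. As $F_i$ is reciprocal, the strings and exchange polynomials stay the same. Hence every mutation just swaps some $x_i$ with $f_i/x_i$, and there are no further cluster variables.
\end{proof}

\section{Class groups and their realization}\label{sec:class}

A domain $A$ is a \defit{Krull domain} if it has a \defit{defining family}, that is, a family of discrete valuation rings of $\bff{q}(A)$ with intersection $A$, such that each non-zero element is a unit in all but finitely many of them. For a factorial domain $L$, the rings $L_{qL}$ with $q$ a prime element form such a family. A \defit{prime divisor} is a prime ideal of height $1$.

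\begin{theorem}[{\cite[Theorem 12.3]{Mat86}}]\label{thm:krull}
The localizations $A_{\fk{p}}$ of a Krull domain $A$ at its prime divisors form a defining family, and each of them belongs to every defining family of $A$.
\end{theorem}

The \defit{class group} $\Cl(A)$ is the free abelian group on the prime divisors modulo the divisors $\dv(g)=\sum_{\fk{p}}\val_{\fk{p}}(g)\,\fk{p}$ for $g\in\bff{q}(A)^\times$, where $\val_{\fk{p}}$ is the valuation of $A_{\fk{p}}$.

\subsection{The class group from two clusters}\label{ssec:two}

Let $D$ be a factorial domain, let $n\ge1$, and let $f_1,\ldots,f_n\in D$ be non-zero and pairwise coprime. For indeterminates $x_1,\ldots,x_n$ put $x_i'=f_i/x_i$ and
\[
A=D[x_1,x_1',\ldots,x_n,x_n'],\qquad L=D[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad L'=D[x_1'^{\,\pm1},\ldots,x_n'^{\,\pm1}].
\]
Write $X=x_1\cdots x_n$, $X'=x_1'\cdots x_n'$, and $f=f_1\cdots f_n=XX'$. Both $L=A[1/X]$ and $L'=A[1/X']$ are Laurent polynomial rings over $D$. In particular they are factorial, and non-associated primes of $D$ remain non-associated primes in them.

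Let $P$ be a set of representatives for the prime factors of $f$ in $D$. For $g\in\bff{q}(A)^\times$, let $\val(g)=(\val_p(g))_{p\in P}\in\ZZ^P$ list the exponents of these primes in the factorization of $g$ over $L'$. Since $x_i'$ is a unit of $L'$, we have
\begin{equation}\label{eq:vx}
\val(x_i)=\val(f_i)\qquad\text{for all } i\in[1,n].
\end{equation}

\begin{lemma}\label{lem:two}
We have $A=L\cap L'$. In particular, $A$ is a Krull domain.
\end{lemma}

\begin{proof}
Clearly $A\subseteq L\cap L'$. Put $\bff{x}=(x_1,\ldots,x_n)$, and define $\bff{x}'$ and $\bff{f}$ likewise. Then $L=\bigoplus_{a\in\ZZ^n}D\bff{x}^a$ and $L'=\bigoplus_{a\in\ZZ^n}D\bff{f}^{-a}\bff{x}^a$. So an element of $L\cap L'$ is a sum of terms $c\bff{x}^a$ with $c\in D$ and $c\bff{f}^a\in D$. Write $a=r-s$ with $r,s\in\NN_0^n$ of disjoint support. Then $\bff{f}^s$ divides $c\bff{f}^r$, and hence divides $c$ by coprimality. Thus $c\bff{x}^a=(c/\bff{f}^s)\,\bff{x}^r(\bff{x}')^s\in A$.

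It follows that the localizations of $L$ and of $L'$ at their prime elements together form a defining family of $A$.
\end{proof}

\begin{proposition}\label{prop:class}
The prime divisors of $A$ are the ideals $qL\cap A$, for $q$ a prime element of $L$ up to associates, and the ideals $pL'\cap A$, for $p\in P$. These are pairwise distinct, and
\[
\Cl(A)\cong\ZZ^P/\langle\val(f_1),\ldots,\val(f_n)\rangle .
\]
\end{proposition}

\begin{proof}
Since $L$ and $L'$ are localizations of $A$, the prime divisors of either ring contract injectively to prime divisors of $A$, with the same valuations. By Theorem \ref{thm:krull} and Lemma \ref{lem:two}, every prime divisor of $A$ arises in this way. Those coming from $L$ are exactly the ones not containing $X$. The others therefore come from the prime factors of $X=f/X'$ in $L'$, which are the elements of $P$.

Identify $\ZZ^P$ with the group of divisors supported on the ideals $pL'\cap A$. For a prime element $q$ of $L$ we get
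\begin{equation}\label{eq:div}
\dv(q)=(qL\cap A)+\val(q),
\end{equation}
so $\ZZ^P\to\Cl(A)$ is surjective. A divisor $\dv(g)$ lies in $\ZZ^P$ exactly when $g\in L^\times$, and then it equals $\val(g)$. The group $L^\times$ is generated by $D^\times$ and the $x_i$, so by \eqref{eq:vx} the kernel is generated by the $\val(f_i)$.
\end{proof}

\begin{proposition}\label{prop:primes}
Let $\Pi$ be a set of prime elements of $D$ not dividing $f$. Then every class of $\Cl(A)$ contains at least $|\Pi|$ prime divisors.
\end{proposition}

\begin{proof}
Represent the class by $-w$ with $w\in\ZZ^P$. All entries of $\val(f)$ are positive and its class is zero, so we may assume that $w\in\NN_0^P$. Put $h=\prod_{p\in P}p^{w_p}$, fix $N\in\NN$ larger than every $w_p$, and consider
\[
q_\pi=X^N+\pi h,\qquad \pi\in\Pi.
\]
As a polynomial in $x_1$ over $D[x_2^{\pm1},\ldots,x_n^{\pm1}]$, it has a unit as leading coefficient and satisfies Eisenstein's criterion at $\pi$. It is therefore prime, and it remains prime in $L$ because it does not divide $x_1$. For $p\in P$ we have
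\[
\val_p(X^N)=N\val_p(f)>w_p=\val_p(\pi h),
\]
so $\val(q_\pi)=w$. By \eqref{eq:div}, the prime divisor $q_\pi L\cap A$ lies in the class of $-w$.

If $q_\pi L=q_{\pi'}L$, then $q_\pi$ divides $(\pi-\pi')h\in D$ in $L$. Every factor in $L$ of a non-zero element of $D$ is a single term $c\bff{x}^a$, whereas $q_\pi$ has two terms. Hence $\pi=\pi'$.
\end{proof}

\subsection{The realization theorem}

For an algebraically closed field $R$, the following is \cite[Theorem 4.14]{Pom24}.

\begin{theorem}\label{thm:main}
Let $R$ be $\ZZ$ or a field of characteristic $0$, and let $G$ be a finitely generated abelian group. Some acyclic and coprime generalized cluster algebra $A$ over $R$ is a Krull domain with $\Cl(A)\cong G$ and with exactly $|R|$ prime divisors in every class.
\end{theorem}

\begin{proof}
Write $G=G_1\oplus\cdots\oplus G_n$ with $n\ge1$ and each $G_i$ cyclic, possibly trivial. Let $A$ be the algebra of Lemma \ref{lem:seed} for the reciprocal polynomials
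\[
F_i=\begin{cases}(1+T)^d&\text{if $G_i$ has finite order $d$},\\ (1+T)(1-T)^2&\text{if $G_i\cong\ZZ$}.\end{cases}
\]
Subsection \ref{ssec:two} applies with $D=R[t_1^{\pm1},\ldots,t_n^{\pm1}]$ and $f_i=F_i(t_i)$, so $A$ is a Krull domain. The vectors $\val(f_i)$ have disjoint supports. Hence the quotient in Proposition \ref{prop:class} is a direct sum whose $i$-th summand is $\ZZ/d\ZZ$ in the first case and $\ZZ^2/\langle(1,2)\rangle\cong\ZZ$ in the second. Thus $\Cl(A)\cong G$.

Since $R$ is infinite, Proposition \ref{prop:primes} with $\Pi=\{t_1-\lambda\mid\lambda\in R\setminus\{0,1,-1\}\}$ gives at least $|R|$ prime divisors in every class. By Proposition \ref{prop:class}, there are at most $|L|+|P|=|R|$ prime divisors altogether.
\end{proof}

\begin{example}
For $G=\ZZ\oplus\ZZ/3\ZZ$, the exchange relations are
\[
x_1x_1'=(1+t_1)(1-t_1)^2,\qquad x_2x_2'=(1+t_2)^3,
\]
and $P=\{1+t_1,\,1-t_1,\,1+t_2\}$. The map $(a,b,c)\mapsto(b-2a,\,c+3\ZZ)$ identifies $\Cl(A)\cong\ZZ^3/\langle(1,2,0),(0,0,3)\rangle$ with $G$. The class $(2,1+3\ZZ)$ is represented by $-w$ for $w=(1,0,2)$. It therefore contains the prime divisors
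\[
\bigl(x_1^3x_2^3+(t_1-\lambda)(1+t_1)(1+t_2)^2\bigr)L\cap A,\qquad\lambda\in R\setminus\{0,1,-1\}.
\]
\end{example}

\begin{remark}
The negative entries in the string $(1,-1,-1,1)$ of $(1+T)(1-T)^2$ can be avoided. One may use $(1+2T)(1+T/2)$ over a field, or $(1+T)(1+T+T^2)$ over $\ZZ$, and let $\lambda$ avoid $0$ and the roots of $F_1$.
\end{remark}

\section{Seeds without frozen variables}\label{sec:unfreeze}

This section shows that the $t_i$ can be made mutable without changing the class group. Keep the notation of Lemma \ref{lem:seed}, and consider the seed of rank $2n$ with cluster variables $x_1,\ldots,x_n,t_1,\ldots,t_n$, no frozen variables, and matrix
\[
\begin{pmatrix}0&-I_n\\ \Delta&0\end{pmatrix}.
\]
The first $n$ divisors and strings are as before, and the last $n$ are $1$ and $(1,1)$. The arrows are $n+i\to i$ and the exchange polynomials are $F_i(t_i)$ and $1+x_i$, so the seed is acyclic and coprime. This is the shape of the seed used in \cite{Pom24}. Let $C$ be its generalized cluster algebra, and put $t_i'=(1+x_i)/t_i$. The next lemma is a familiar rank two computation; compare \cite[Section 4]{BFZ05} and \cite[Lemma 3.2]{Pom24}.

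\begin{lemma}\label{lem:gens}
We have $C=R[x_i,x_i',t_i,t_i'\mid i\in[1,n]]$. Consequently $A=C[t_1^{-1},\ldots,t_n^{-1}]$.
\end{lemma}

\begin{proof}
The matrix is a direct sum of $2\times2$ blocks indexed by the pairs $\{i,n+i\}$, and a mutation only negates one block. So the cluster variables of the $i$-th block form a sequence $(y_k)_{k\in\ZZ}$ with $(y_0,y_1,y_2,y_3)=(x_i',t_i,x_i,t_i')$ and $y_{k-1}y_{k+1}=Q_k(y_k)$, where $Q_k=F_i$ for odd $k$ and $Q_k=1+T$ for even $k$.

Let $Y_k=R[y_{k-2},y_{k-1},y_k,y_{k+1}]$, and let $d$ be the degree of $Q=Q_{k-1}=Q_{k+1}$. Modulo $y_kY_k$ we have $y_{k-1}y_{k+1}\equiv1$. Since $Q$ is reciprocal,
\[
y_ky_{k+2}=Q(y_{k+1})\equiv y_{k+1}^d\,Q(y_{k-1})=y_{k+1}^d\,y_{k-2}\,y_k\equiv0 .
\]
Thus $y_{k+2}\in Y_k$, and symmetrically $y_{k-2}\in Y_{k+1}$. Hence all the rings $Y_k$ equal $Y_2=R[x_i',t_i,x_i,t_i']$.
\end{proof}

\begin{proposition}
The algebra $C$ is a Krull domain and $\Cl(C)\cong\Cl(A)$. The algebra in Theorem \ref{thm:main} can be chosen without frozen variables.
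\end{proposition}

\begin{proof}
By Lemma \ref{lem:gens}, $C$ lies in the Laurent polynomial ring $M=R[x_i^{\pm1},t_i'^{\,\pm1}\mid i\in[1,n]]$, in which $t_i=(1+x_i)/t_i'$ is prime. We claim that $C\cap t_iM=t_iC$. Modulo $t_iC$ we have $x_i\equiv-1$ and $x_i'\equiv-x_ix_i'=-F_i(t_i)\equiv-1$. So any $c\in C$ is congruent to a polynomial $c_0$ in $t_i'$ and the generators of index different from $i$. As an element of $M$, this $c_0$ does not involve $x_i$. If $c\in t_iM$, then $1+x_i$ divides $c_0$ in $M$, so $c_0=0$. This proves the claim. In particular, each $t_i$ is prime in $C$.

Let $g\in A\cap M$. Then $t_1^{a_1}\cdots t_n^{a_n}g\in C$ for some $a\in\NN_0^n$, and the claim allows us to cancel the factors $t_i$ one at a time. Hence $C=A\cap M$, which is a Krull domain.

The prime divisors of $C$ are the principal ideals $t_iC$ and the contractions of the prime divisors of its localization $A$. Deleting the coefficients of the $t_iC$ sends $\dv_C(g)$ to $\dv_A(g)$, and the kernel of this map consists of principal divisors. It therefore induces an isomorphism $\Cl(C)\cong\Cl(A)$. Corresponding classes have the same prime divisors, apart from the $n$ ideals $t_iC$. For the $F_i$ of Theorem \ref{thm:main}, the algebra $C$ thus has class group $G$ and exactly $|R|$ prime divisors in every class.
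\end{proof}

\end{document}
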